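\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dth}{\tfrac{\rm d}{{\rm d}\theta}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\diag}{diag}

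\title[Polyhedral relations and port-Hamiltonian DAEs]{Port-Hamiltonian differential-algebraic equations with polyhedral relations switch finitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study port-Hamiltonian differential-algebraic equations whose dissipative relation is a finite union of polyhedra. This class contains passive circuits with ideal diodes and piecewise linear elements, systems with dry friction, and passive linear complementarity systems. The storage may be described by any maximally nonnegative linear relation, or by a differentiable, strongly convex Hamiltonian which is piecewise quadratic or analytic. We prove that analytic inputs never cause Zeno behavior: the energy variables of every solution consist of finitely many analytic arcs, and the number of arcs is uniformly bounded on bounded sets of solutions. For passive linear complementarity systems with inputs from a linear signal generator, there are at most $C(1+T)$ switchings up to time $T$, regardless of the initial value. We deduce an existence and uniqueness theorem in which both relations may be nonlinear.
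\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A port-Hamiltonian model separates the storage of energy from its routing and dissipation. For differential-algebraic equations (DAEs), {\sc Gernandt}, {\sc Haller} and {\sc Reis} \cite{GHR21} expressed this separation by two relations $\Lc$ and $\Dc$. With an input $u$ and an output $y$ added, their model reads
\begin{equation}\label{eq:pH}
\boxed{\quad (x,e)\in\Lc,\qquad \big((e,u),(\dot x,-y)\big)\in\Dc.\quad}
\end{equation}
For linear relations and without ports, they showed what this structure guarantees. If $\Dc$ is maximally dissipative and $\Lc$ is maximally nonnegative, then the index is at most two and there are no eigenvalues with positive real part \cite[Thm.~6.6]{GHR21}. Without nonnegativity, the index can be arbitrarily large.

One reason for working with relations is that they also describe nonlinear and set-valued components. Such models have been set up for circuits in \cite{GHRS21}, where solvability is explicitly left aside, and in general terms in \cite{CvdS23,MvdS26}. Ideal diodes, piecewise linear resistors and dry friction all lead to a {\em polyhedral} relation $\Dc$, that is, a finite union of polyhedra. On each of these the linear theory applies. However, this describes the system only if solutions change from one polyhedron to another finitely often in finite time. The failure of this property is called {\em Zeno behavior}. Its absence is presupposed whenever a circuit is treated as a switched DAE or is simulated from event to event.

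The problem has mainly been studied for {\em linear complementarity systems}
\begin{equation}\label{eq:LCS}
\dot x=Ax+B\lambda+u_1,\qquad 0\leq\lambda\perp Cx+D\lambda+u_2\geq0,
\end{equation}
which model linear circuits with ideal diodes when $(A,B,C,D)$ is passive. Under rank conditions, {\sc \c{C}aml\i bel}, {\sc Heemels} and {\sc Schumacher} \cite{CHS02,HCS02} obtained existence and uniqueness of solutions which are analytic to the right of every instant. This leaves room for switching times that increase to a finite limit, and \cite{CS01} gives sufficient conditions which exclude this. {\sc Shen} and {\sc Pang} \cite{SP05} ruled out Zeno behavior when $D$ is a P-matrix. Their result was extended to continuous conewise linear and piecewise affine systems \cite{CPS06,TC11}, to strongly regular variational systems \cite{PS07} and to a class of friction problems \cite{HP10}. Uniform bounds for continuous vector fields are due to {\sc Sussmann} \cite{Sus82} and {\sc Shen} \cite{She14}.

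Most of these results rest on the continuity of the right-hand side. In passive circuits, continuity is lost as soon as a diode is connected across a capacitor. To our knowledge, it has remained open whether a passive system \eqref{eq:LCS} can have Zeno solutions. We show that it cannot, and that the reason is the port-Hamiltonian structure. Our results for \eqref{eq:pH} are as follows. The {\em admissible} relations $\Lc$ of Definition~\ref{def:adm} include all maximally nonnegative linear relations.
\begin{center}\fbox{\begin{minipage}{11.3cm}
\begin{enumerate}[(i)]
\item If $\Dc$ is polyhedral and dissipative, $\Lc$ is admissible and $u$ is analytic, then the number of switchings is finite, and it is uniformly bounded on bounded sets of solutions (Theorem~\ref{thm:main}).
\item For passive systems \eqref{eq:LCS} with inputs from a linear signal generator, this number is at most $C(1+T)$ on $[0,T]$, with one constant $C$ for all solutions (Theorem~\ref{thm:main}).
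\item In the setting of (i), the energy variables are determined by their initial value. If $\Dc$ is maximal and a growth condition holds, then consistent data admit a solution (Theorem~\ref{thm:wp}).
\end{enumerate}
\end{minipage}}\end{center}
No rank condition or constraint qualification is needed. If $\Lc$ is not symmetric or not nonnegative, or if the Hamiltonian has a kink, then Zeno behavior does occur. The uniqueness in (iii) does not follow from the usual energy estimate, which is unavailable when both relations are nonlinear.

The use of Lie derivatives and ascending chains of ideals to count switchings is taken from \cite{Sus82}. The new part of the proof concerns the jumps of the vector field. Dissipativity of $\Dc$ turns the jumps, however small they are, into the gradients of a minimum of affine functions. The properties of $\Lc$ then provide a Lyapunov function which prevents cycling.

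The article is structured as follows. Section~\ref{sec:prelim} collects facts on polyhedral relations. In Section~\ref{sec:form} we bring \eqref{eq:pH} into a standard form, whose modes are studied in Section~\ref{sec:modes}. The number of switchings is bounded in Section~\ref{sec:main}, and Section~\ref{sec:wp} treats existence and uniqueness. One technical proof is deferred to the appendix.

\section{Preliminaries on polyhedral relations}\label{sec:prelim}

A {\em polyhedron} is a finite intersection of closed half-spaces. A set is {\em polyhedral} if it is a finite union of polyhedra, which we call its {\em pieces}. Linear images of polyhedra are polyhedra. A continuous map with polyhedral graph is called {\em piecewise affine}. A function is {\em analytic} on a closed interval if it is real analytic on a neighborhood of it. We write $\Sgn$ for the sign function with $\Sgn(0)=[-1,1]$.

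Two facts will be used repeatedly. The first is {\em Hoffman's bound} \cite{Hof52}: for every matrix $M$ there is $\kappa>0$ such that the distance of any $x$ to any nonempty set $\{x'\,|\,Mx'\leq a\}$ is at most $\kappa\|(Mx-a)_+\|$. The second is that two absolutely continuous functions which agree on a measurable set have the same derivative almost everywhere on that set.

\begin{definition}
A relation $\Dc\subset\R^k\times\R^k$ is {\em dissipative} if
\[\langle w-w',v-v'\rangle\leq0\quad\text{for all }(w,v),(w',v')\in\Dc,\]
and {\em maximally dissipative} if it has no proper dissipative extension. A set $\Mc\subset\R^r\times\R^k\times\R^k$ is {\em quasi-dissipative} if there is $\kappa\geq0$ with
\begin{equation}\label{eq:qd}
\langle w-w',v-v'\rangle\leq\kappa\big(\|w-w'\|^2+\|p-p'\|^2\big)
\end{equation}
for all $(p,w,v),(p',w',v')\in\Mc$.
\end{definition}

Thus $\Dc$ is dissipative if, and only if, $-\Dc$ is monotone. Part (a) of the next lemma is a version of the inclusion $\dom\Dc\subseteq(\mul\Dc)^\perp$ for linear relations, see \cite[Lem.~3.6]{GHR21}.

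\begin{lemma}\label{lem:qd}
Let $\Mc$ be quasi-dissipative and let $P\subset\Mc$ be a nonempty polyhedron. Let $\Nc_P$ be the space of all $v$ such that $(0,0,v)$ is parallel to the affine hull of $P$.
\begin{itemize}
\item[\rm(a)] There is an affine map $a_P$ with $v-a_P(p,w)\in\Nc_P$ for all $(p,w,v)\in P$. For each $v^0\in\Nc_P$, the function $\langle v^0,w\rangle$ is constant on $P$.
\item[\rm(b)] If $(p^0,w^0,v^0)\in P$ and $(p^0,w^0,v^1)\in\Mc$, then
\[\langle v^0-v^1,w-w^0\rangle\leq0\quad\text{for all }(p,w,v)\in P.\]
\end{itemize}
\end{lemma}
\begin{proof}
The map $a_P$ is obtained from an affine right inverse of the projection $(p,w,v)\mapsto(p,w)$ on the affine hull of $P$. Every vector $(p,w,v)$ parallel to this hull is a multiple of a difference of two points of $P$. Hence it satisfies $\langle w,v\rangle\leq\kappa(\|w\|^2+\|p\|^2)$. Replacing $v$ by $v+tv^0$ with arbitrary $t\in\R$ gives $\langle w,v^0\rangle=0$.

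For (b), apply \eqref{eq:qd} to $(1-t)(p^0,w^0,v^0)+t(p,w,v)$ and $(p^0,w^0,v^1)$, divide by $t$, and let $t\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:section}
Let $P\subset\R^j\times\R^k$ be a polyhedron and let $\pi(\gamma,b)=\gamma$. Then $P$ contains finitely many polyhedra whose images under $\pi$ cover $\pi P$, and on each of which $b$ is an affine function of $\gamma$.
\end{lemma}
\begin{proof}
The point of least norm in a nonempty fiber $\{b\,|\,(\gamma,b)\in P\}$ is the least norm solution of the constraints which are active there. For each set of constraints, the pseudo-inverse expresses this solution as an affine function of $\gamma$. Intersect the graphs of these finitely many functions with $P$.
\end{proof}

\section{Port-Hamiltonian formulation via polyhedral relations}\label{sec:form}

\begin{definition}\label{def:adm}
A relation $\Lc\subset\R^{2n}$ is {\em admissible} if, in suitable orthogonal coordinates on $\R^n=\R^{n_1}\times\R^{n_2}\times\R^{n_3}$,
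\[\Lc=\big\{\big((x_1,x_2,0),(\nabla H(x_1),0,e_3)\big)\ \big|\ x_1\in\R^{n_1},\,x_2\in\R^{n_2},\,e_3\in\R^{n_3}\big\}.\]
Here $H=H_a+H_p$, where $H_a$ is analytic with everywhere positive definite Hessian, and $H_p$ is convex and differentiable with piecewise affine gradient. We call $x_1$ the {\em energy variables}.
\end{definition}

Every maximally nonnegative linear relation is self-adjoint \cite[Lem.~3.5]{GHR21}. Hence it is admissible, with quadratic $H$, $n_2=\dim\ker\Lc$ and $n_3=\dim\mul\Lc$. Every differentiable, strongly convex, piecewise quadratic $H$ is allowed as well. This covers capacitors and inductors with strictly increasing piecewise linear characteristics.

A {\em solution} of \eqref{eq:pH} consists of an absolutely continuous $x$ and integrable $e,y$ which satisfy \eqref{eq:pH} almost everywhere.

\begin{example}\label{ex:LCS}
Let \eqref{eq:LCS} be passive, that is, for some $Q=Q^\top>0$,
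\[\begin{bmatrix}A^\top Q+QA&QB-C^\top\\B^\top Q-C&-D-D^\top\end{bmatrix}\leq0.\]
Put $\Lc=\gr Q$, $e=Qx$ and $y=(e,-\lambda)$. Let $\Dc$ be the set of all $((e,u),(f,-y))$ which satisfy \eqref{eq:LCS} with $f$ in place of $\dot x$. The pieces of $\Dc$ are cones, one for each conduction pattern of the diodes. For the difference $\Delta$ of two elements, passivity and complementarity give
\[\langle\Delta e,\Delta f-\Delta u_1\rangle\leq\langle\Delta\lambda,C\Delta x+D\Delta\lambda\rangle\leq-\langle\Delta\lambda,\Delta u_2\rangle.\]
Hence $\Dc$ is dissipative, and \eqref{eq:LCS} is of the form \eqref{eq:pH}.
\end{example}

Let $\Lc$ be admissible and $\Dc$ be polyhedral and dissipative. Solutions satisfy $e_2=0$ and $\dot x_3=0$, so we regard these two quantities as additional inputs. Define
\[\hD=\big\{\big((e_1,(e_2,f_3,u)),(f_1,(f_2,e_3,b))\big)\ \big|\ ((e,u),(f,b))\in\Dc\big\}.\]
The regrouping does not change the pairing of the two components. Therefore $\hD$ is polyhedral and dissipative, and it is maximal if $\Dc$ is. With $\hat u=(0,0,u)$, every solution fulfills
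\begin{equation}\label{eq:red}
\big((\nabla H(x_1),\hat u),(\dot x_1,\hat b)\big)\in\hD\quad\text{for some }\hat b.
\end{equation}
Conversely, a solution of \eqref{eq:red} with integrable $\hat b=(f_2,e_3,-y)$ yields a solution of \eqref{eq:pH} by integrating $\dot x_2=f_2$.

We will work with the following more general {\em standard form} for the unknown $z=(x,\omega)$:
\begin{equation}\label{eq:std}
\boxed{\ \begin{gathered}
\dot\omega=S(z),\qquad e=\nabla_xH_a(z)+\nabla H_p(x),\\
\big(p(z),(e,\omega),(\dot x-g(z),b)\big)\in\Mc\quad\text{for some }b.
\end{gathered}\ }
\end{equation}
Here $\Mc$ is polyhedral and quasi-dissipative. The functions $S,g,p,H_a$ are analytic on an open set $\Omega$, the matrix $\nabla_x^2H_a$ is positive definite, and $H_p$ is as in Definition~\ref{def:adm}. Solutions are absolutely continuous functions $z$ which satisfy \eqref{eq:std} almost everywhere.

If $u$ is analytic, then \eqref{eq:red} takes this form with $x=x_1$, $\omega=(\hat u,t)$ and $g=0$. No parameter $p$ is needed, and the component of $b$ paired with $t$ is set to zero. If $u=C_u\zeta$ with $\dot\zeta=A_u\zeta$, we take $\omega=(\hat u,\zeta)$ instead.

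\begin{remark}
The standard form also contains systems which are not passive. Examples are all continuous piecewise affine systems, since their graphs are quasi-dissipative, and all projections of analytic vector fields onto polyhedra. Friction with a state-dependent threshold is covered as well, because the set $\{(p,e,f)\,|\,f\in-\max(p,0)\Sgn(e)\}$ is polyhedral and quasi-dissipative.
\end{remark}

\section{Modes and arcs}\label{sec:modes}

Consider \eqref{eq:std}. By enlarging $p$, we may assume that $x$ is a subvector of $p(z)$. Let $\pi$ be the projection which omits $b$, and denote the points of its range by $\gamma=(p,e,\omega,f)$. Choose nonconstant affine functions $\alpha_1,\ldots,\alpha_l$ of $\gamma$ with two properties:
\begin{itemize}
\item For each piece $P$ of $\Mc$, the set $\pi P$ is an intersection of some of the half-spaces $\{\alpha_i\geq0\}$.
\item The functions $\alpha_1,\ldots,\alpha_{l_0}$ depend on $x$ only, and $\nabla H_p$ is affine on each {\em chamber}, that is, on each connected component of the complement of their zero sets.
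\end{itemize}
A {\em mode} is a sign vector $\sigma\in\{-1,0,1\}^l$ which $(\alpha_1,\ldots,\alpha_l)$ attains on $\pi\Mc$. Let $C_\sigma$ be the closure of the set of points with sign vector $\sigma$. It is described by inequalities of the form $\pm\alpha_i\geq0$.

For each mode we fix a piece $P_\sigma$ with $C_\sigma\subset\pi P_\sigma$, and a chamber whose closure contains the $x$-components of $C_\sigma$. Let $\psi_\sigma$ be the affine map which equals $\nabla H_p$ on this chamber, and put
\[e_\sigma(z)=\nabla_xH_a(z)+\psi_\sigma(x),\qquad Q_\sigma(z)=\partial_xe_\sigma(z).\]
The matrices $Q_\sigma(z)$ are symmetric and positive definite. A solution is {\em in mode $\sigma$} at time $t$ if $\gamma(t)=(p(z),e,\omega,\dot x-g(z))$ has the sign vector $\sigma$.

The following counterpart of \cite[Cor.~6.5]{GHR21} shows that each mode is governed by an ordinary differential equation.

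\begin{proposition}\label{prop:mode}
For each mode $\sigma$ there is an analytic function $f_\sigma$ on $\Omega$ with the following property. Put $X_\sigma=(f_\sigma+g,S)$ and $\gamma_\sigma=(p,e_\sigma,\omega,f_\sigma)$. Then every solution fulfills $\dot z=X_\sigma(z)$ and $\gamma=\gamma_\sigma(z)$ at almost all times at which it is in mode $\sigma$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:qd}\,(a) to $P=P_\sigma$, and let $a^f$ be the $f$-component of $a_P$. Choose matrices $V,W$ with $\ran\left[\begin{smallmatrix}V\\W\end{smallmatrix}\right]\subset\Nc_P$ such that the columns of $V$ form a basis of the space of $f$-components of $\Nc_P$. At the times in question we have $e=e_\sigma(z)$ and
\[\dot x=g(z)+a^f\big(p(z),(e_\sigma(z),\omega)\big)+V\lambda\]
for some $\lambda$. Moreover, $V^\top e_\sigma(z)+W^\top\omega$ is constant on this set of times, so its derivative vanishes almost everywhere on it. This gives
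\[V^\top Q_\sigma(g+a^f+V\lambda)+\big(V^\top\partial_\omega e_\sigma+W^\top\big)S=0.\]
Since $V^\top Q_\sigma V$ is invertible, $\lambda$ is an analytic function of $z$. Set $f_\sigma=a^f+V\lambda$.
\end{proof}

In particular, the solutions with values in a fixed compact subset of $\Omega$ have a common Lipschitz constant.

\begin{definition}
Let $z$ be a solution. A compact interval is an {\em arc} of $z$ if there is a mode $\sigma$ with $\dot z=X_\sigma(z)$ and $\gamma_\sigma(z)\in C_\sigma$ throughout this interval. For a compact interval $I$, let $N(z,I)$ be the least number of arcs into which $I$ can be cut. We put $N(z,I)=\infty$ if there is no such partition, and $N(z,I)=0$ if $I$ is a point.
\end{definition}

Clearly $N(z,\cdot)$ is monotone and subadditive, and $z$ and $e$ are analytic on each arc.

\begin{lemma}\label{lem:N}
Let $R$ be a positive integer.
\begin{itemize}
\item[\rm(a)] If $N(z,I)>R$, then $N(z,J)>R$ for some compact interval $J$ in the interior of $I$.
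\item[\rm(b)] If $N(z,I)>2R$, then $I$ can be cut into two intervals $J,J'$ with $N(z,J)>R$ and $N(z,J')>R$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (a) fails. Exhaust the interior of $I$ by compact intervals, each cut into at most $R$ arcs. Along a subsequence, the list of modes is constant and the cut points converge. By continuity, the limit is a partition of $I$ into at most $R$ arcs, which is a contradiction.

For (b), let $I=[t_0,t_1]$ and $t_*=\sup\{t\,|\,N(z,[t_0,t])\leq R\}$. By (a) we have $N(z,[t_0,t_*])\leq R$, whence $N(z,[t_*,t_1])>R$. Again by (a), $N(z,[t,t_1])>R$ for some $t>t_*$. Cut $I$ at $t$.
\end{proof}

\begin{definition}
A sequence $(z_k,I_k)$ of solutions and compact intervals is {\em chattering} if $N(z_k,I_k)\to\infty$, where the value $\infty$ is allowed. A {\em refinement} is a chattering sequence obtained by passing to a subsequence and to compact subintervals.

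A sequence of vector-valued functions $\varphi_k$ on $I_k$ is {\em directed} if either all $\varphi_k$ vanish identically, or no $\varphi_k$ has a zero and $\varphi_k/\|\varphi_k\|$ converges uniformly to a constant vector.
\end{definition}

By subadditivity, we obtain a refinement if we cut $I_k$ into $j_k$ parts with $N(z_k,I_k)/j_k\to\infty$ and keep a part with the largest value of $N$. The next proposition is a variant of the counting argument in \cite{Sus82}. It is proved in the appendix.

\begin{proposition}\label{prop:dir}
Let $(z_k,I_k)$ be chattering with $|I_k|\to0$, and let $z_k$ converge uniformly to a point $z_*$. Let the vector field $X$ and the vector-valued function $\Phi$ be analytic near $z_*$, and assume that, for some $\kappa>0$ and all $k$,
\[\|\dot z_k-X(z_k)\|\leq\kappa\|\Phi(z_k)\|\quad\text{almost everywhere on }I_k.\]
Then there is a refinement along which $\Phi(z_k)$ is directed.
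\end{proposition}

\section{The number of switchings}\label{sec:main}

We first recast three classical chattering systems in the form \eqref{eq:pH}. In each of them there is no port, and $\Dc$ is polyhedral and maximally dissipative. They show that assumptions on $\Lc$ are indispensable.

\begin{example}[$\Lc$ is not symmetric, cf.\ \cite{Fil88}]
Let $\Dc$ be given by $f_i\in-\Sgn(e_i)$ for $i=1,2$, and let $\Lc=\gr Q$ with $Q=\left[\begin{smallmatrix}1&-2\\2&1\end{smallmatrix}\right]$. Then $\langle x,Qx\rangle=\|x\|^2$. In the first quadrant we have $\dot e=(1,-3)$, so $e$ moves from $(0,r)$ to $(r/3,0)$ in time $r/3$. The system is invariant under quarter turns. Hence the solution has infinitely many corners before time $r/2$.
\end{example}

\begin{example}[$\Lc$ is not nonnegative]
Let $\Lc$ be the self-adjoint linear relation $e=(x_4,-x_3,-x_2,x_1)$. Let $\Dc$ be given by $(f_1,f_2,f_3)=(-e_3,-e_2,e_1)$ and $f_4\in-\Sgn(e_4)$. Then \eqref{eq:pH} reads $x_1^{(4)}\in-\Sgn(x_1)$. This is the Hamiltonian system of Fuller's problem, which has solutions with infinitely many switchings in finite time \cite{ZB94}.
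\end{example}

\begin{example}[$H$ is not differentiable, cf.\ \cite{Lev93}]
Let $\Lc$ be the subdifferential of $H(x)=|x_1|+\frac12x_2^2$. Let $\Dc$ be given by $f_1=e_2$ and $f_2\in-e_1-\frac12\Sgn(e_2)$. The solution starting at $(0,r)$ reaches $(0,-r/\sqrt3)$ after a time proportional to $|r|$. Again the switching times accumulate.
\end{example}

We now show that nothing of this kind happens for the standard form.

\begin{theorem}\label{thm:core}
For every compact set $K\subset\Omega$ there is a constant $C$ such that every solution $z:I\to K$ of \eqref{eq:std} satisfies
\[N(z,I)\leq C(1+|I|).\]
\end{theorem}
\begin{proof}
By subadditivity it suffices to bound $N(z,I)$ for $|I|\leq1$. Suppose that there is no such bound. Then there is a chattering sequence $(z_k,I_k)$ with values in $K$ and $|I_k|\leq1$.

\smallskip\noindent{\em Step 1: We reduce to recurrent modes.}
We say that a mode {\em occurs} in an interval if the solution is in this mode on a subset of positive measure. Choose the chattering sequence so that the set $\Sigma$ of modes which occur in some $I_k$ has the least possible cardinality. Call a subinterval of $I_k$ a {\em cycle} if all modes of $\Sigma$ occur in it.

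There is $R$ such that every subinterval $J$ of any $I_k$ with $N(z_k,J)>R$ is a cycle. Otherwise such intervals would provide a chattering sequence in which one fixed mode of $\Sigma$ is missing. By Lemma~\ref{lem:N}\,(b), it follows that along every refinement $I_k$ can be cut into $2^{\nu_k}$ cycles, where $\nu_k\to\infty$. In particular, for large $k$, a function with a zero in every cycle is not strictly monotone on $I_k$.

The $z_k$ have a common Lipschitz constant. After a refinement we may therefore assume that $|I_k|\to0$ and that $z_k$ converges uniformly to a point $z_*\in K$.

From now on we omit the index $k$. The symbol $o(1)$ stands for a term which tends to zero uniformly as $k\to\infty$. Formulas along the solution are understood almost everywhere, with $\sigma$ denoting the current mode.

\smallskip\noindent{\em Step 2: We normalize the jumps of the vector field.}
Fix $\sigma_0\in\Sigma$ and write $X=X_{\sigma_0}$. Call an index $i$ {\em settled} if all modes in $\Sigma$ have the same nonzero $i$th entry, and let $A$ be the set of the other indices. Collect the functions $\alpha_i$ with $i\in A$ and $i\leq l_0$ in a vector $\beta(x)=\Lambda x+\beta^0$. Each component of $\beta$ has a zero in every cycle.

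The chambers chosen for the modes in $\Sigma$ lie in the open convex set on which the settled $\alpha_i$, $i\leq l_0$, have their prescribed signs. A generic segment joining two of these chambers therefore crosses only zero sets of components of $\beta$, one hyperplane at a time. At each crossing, the affine expression for the continuous map $\nabla H_p$ changes by such a component times a constant vector. Hence there are constant matrices $B_\tau$ with
\begin{equation}\label{eq:B}
e_\tau-e_{\sigma_0}=B_\tau\beta,\qquad Q_\tau-Q_{\sigma_0}=B_\tau\Lambda\qquad(\tau\in\Sigma).
\end{equation}

Define the analytic function
\[\Phi=\Big((\gamma_\tau-\gamma_{\sigma_0})_{\tau\in\Sigma},\ (\alpha_i\circ\gamma_{\sigma_0})_{i\in A}\Big)\]
and put $q=\|\Phi(z)\|$. By Proposition~\ref{prop:mode} we have $\|\dot z-X(z)\|\leq q$. Thus Proposition~\ref{prop:dir} allows us to assume that $\Phi(z)$ is directed.

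Suppose that $\Phi(z)$ vanishes identically. Then all modes in $\Sigma$ have the entry zero at every $i\in A$. Hence $\Sigma$ is a singleton and $I$ is an arc, which is impossible. So $q>0$, and $\Phi(z)/q$ converges to a unit vector.

For any analytic scalar function $\varphi$, we can apply Proposition~\ref{prop:dir} to $(\Phi,\varphi)$. After a refinement, $\varphi(z)/q$ then converges uniformly to a constant in $[-\infty,\infty]$. We will use this for finitely many $\varphi$ without further notice.

Since the components of $\beta$ have zeros, $\beta/q\to0$. By \eqref{eq:B}, only the $f$-components of $\gamma_\tau-\gamma_{\sigma_0}$ survive in the limit. That is,
\begin{equation}\label{eq:d}
\gamma_\tau(z)-\gamma_{\sigma_0}(z)=q\big(\hat d_\tau+o(1)\big),\qquad \hat d_\tau=(0,0,0,d_\tau),
\end{equation}
with constant vectors $d_\tau$ and $d_{\sigma_0}=0$.

The $d_\tau$ are not all equal. Otherwise they all vanish, so $\alpha_i(\gamma_{\sigma_0}(z))/q$ has a nonzero limit for some $i\in A$. By \eqref{eq:d}, $\alpha_i(\gamma_\tau(z))/q$ has the same limit for every $\tau\in\Sigma$. As all these modes occur, $i$ would be settled.

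\smallskip\noindent{\em Step 3: We construct switching functions.}
Consider the system of linear inequalities
\begin{equation}\label{eq:sys}
\gamma^0+q^0\hat d_\tau\in C_\tau\quad\text{for all }\tau\in\Sigma
\end{equation}
in the unknowns $(\gamma^0,q^0)$. Let $\alpha\geq0$ be one of the inequalities which describe $C_\tau$. The limit of $\alpha(\gamma_\tau(z))/q$ is nonnegative, because $\tau$ occurs. By \eqref{eq:d}, the pair $(\gamma_{\sigma_0}(z),q)$, evaluated at any time in $I$, thus violates \eqref{eq:sys} by at most $o(q)$.

These pairs are bounded, and any of their accumulation points solves \eqref{eq:sys}. Hoffman's bound then provides solutions at distance $o(q)$ from them. In particular, there is a solution with $q^0>0$. We fix it, and write $\gamma^0=(p^0,w^0,f^0)$ with $w^0=(e^0,\omega^0)$.

Since $C_\tau\subset\pi P_\tau$, there are vectors $v_\tau=(f^0+q^0d_\tau,b_\tau)$ with $(p^0,w^0,v_\tau)\in P_\tau$. Along the solution, define the Lipschitz functions
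\[\ell_\tau=\tfrac1{q^0}\big\langle v_\tau-v_{\sigma_0},(e,\omega)-w^0\big\rangle=\langle d_\tau,e-e^0\rangle+\tfrac1{q^0}\langle b_\tau-b_{\sigma_0},\omega-\omega^0\rangle.\]
Lemma~\ref{lem:qd}\,(b) shows that the current mode $\sigma$ satisfies
\begin{equation}\label{eq:min}
\ell_\sigma=\min_{\tau\in\Sigma}\ell_\tau.
\end{equation}
Note that this holds without an error term. As $\ell_{\sigma_0}=0$, each $\ell_\tau$ has a zero in every cycle.

\smallskip\noindent{\em Step 4: We compute the derivatives of $\beta$ and $\ell_\tau$.}
Introduce the new time $s$ by ${\rm d}s=q\,{\rm d}t$, and denote derivatives with respect to $s$ by a prime. From now on, lengths of intervals refer to $s$, and $Q_\tau$ stands for $Q_\tau(z_*)$. Let $\partial_X$ be the derivative along $X$. By Proposition~\ref{prop:mode} and \eqref{eq:d},
\[z'=X(z)/q+(d_\sigma,0)+o(1).\]
Hence $\beta'=\partial_X\beta(z)/q+\Lambda d_\sigma+o(1)$. No component of $\beta$ is strictly monotone, so the limit of $\partial_X\beta(z)/q$ is finite. It lies in $\ran\Lambda$, and we write it as $\Lambda c_*$. With $c_\tau=c_*+d_\tau$ we obtain
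\begin{equation}\label{eq:beta}
\beta'=\Lambda c_\sigma+o(1).
\end{equation}
Differentiating $e=e_{\sigma_0}(z)+B_\sigma\beta$ and using \eqref{eq:B} gives
\[e'=\partial_Xe_{\sigma_0}(z)/q-Q_{\sigma_0}c_*+Q_\sigma c_\sigma+o(1).\]
Consequently,
\[\ell_\tau'=\varphi_\tau(z)/q-\langle d_\tau,Q_{\sigma_0}c_*\rangle+\langle d_\tau,Q_\sigma c_\sigma\rangle+o(1)\]
with an analytic function $\varphi_\tau$ which does not depend on $\sigma$. Since $\ell_\tau$ is not strictly monotone, the limit of $\varphi_\tau(z)/q$ is finite. Thus there are constants $\rho_\tau$ with
\begin{equation}\label{eq:ell}
\ell_\tau'=\rho_\tau+\langle d_\tau,Q_\sigma c_\sigma\rangle+o(1).
\end{equation}

\smallskip\noindent{\em Step 5: We choose the origin of $s$.}
Cut $J_0=I$ into $2^\nu$ cycles, where $\nu\to\infty$. For $j<\nu$, split $J_j$ into two intervals containing equally many of these cycles. Let $J_{j+1}$ be a shorter one of the two, and let $J_{j+1}^c$ be the other. Then $J_\nu$ is a cycle, and we place the origin $s=0$ in it.

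Let $s_j$ be the endpoint of $J_{j+1}^c$ which does not belong to $J_{j+1}$. Then
\[|J_{j+1}|\leq\tfrac12|J_j|\leq|s_j|\leq|J_j|.\]
Among the indices $j\leq\nu/2$ which are divisible by $3$, keep at least one half for which the $s_j$ have the same sign. We call the intervals between consecutive points $s_j$ of this selection {\em blocks}.

The number of blocks tends to infinity. Each block contains some $J_{j+1}^c$ and is therefore a cycle. In the variable $\theta=\log|s|$, each block has length at least $\log4$. On the blocks we have $|J_\nu|=o(|s|)$. Since $\ell_\tau$ and the components of $\beta$ have bounded derivatives and zeros in $J_\nu$, it follows that
\begin{equation}\label{eq:origin}
\beta|_{s=0}=o(|s|),\qquad\ell_\tau|_{s=0}=o(|s|)\qquad\text{for $s$ in a block.}
\end{equation}
In the rest of the proof, $s$ ranges over the blocks.

\smallskip\noindent{\em Step 6: We construct a Lyapunov function.}
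Define the bounded averages
\[\xi(s)=\frac1s\int_0^sc_{\sigma(r)}\,{\rm d}r,\qquad\eta(s)=\frac1s\int_0^sQ_{\sigma(r)}c_{\sigma(r)}\,{\rm d}r.\]
By \eqref{eq:beta} and \eqref{eq:origin} we have $\beta/s=\Lambda\xi+o(1)$. The Lipschitz function $e-e_{\sigma_0}(z)$ equals $B_\sigma\beta$. It is thus bounded by a constant times $\|\beta\|$, and its derivative is $(Q_\sigma-Q_{\sigma_0})c_\sigma+o(1)$. Integration yields
\[\eta-Q_{\sigma_0}\xi=B_\sigma\beta/s+o(1)=B_\sigma\Lambda\xi+o(1),\]
that is, $\eta=Q_\sigma\xi+o(1)$. Therefore
\[\dth\xi=c_\sigma-\xi,\qquad\dth\eta=Q_\sigma(c_\sigma-\xi)+o(1).\]
Put $L_\tau=\ell_\tau+s\langle c_*,\eta\rangle$. Then \eqref{eq:min} also holds for the $L_\tau$. By \eqref{eq:ell}, we have $L_\tau'=\rho_\tau+\langle c_\tau,Q_\sigma c_\sigma\rangle+o(1)$. Together with \eqref{eq:origin} this gives
\begin{equation}\label{eq:L}
\frac{L_\tau}s=\rho_\tau+\langle c_\tau,\eta\rangle+o(1),\qquad
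\frac{\rm d}{{\rm d}\theta}\frac{L_\tau}s=\langle c_\tau,Q_\sigma(c_\sigma-\xi)\rangle+o(1).
\end{equation}
Now consider
\[V=\frac1s\min_{\tau\in\Sigma}L_\tau-\frac12\langle\xi,\eta\rangle.\]
Write $\|a\|_\sigma^2=\langle a,Q_\sigma a\rangle$ and $E_\sigma=\rho_\sigma+\frac12\|c_\sigma\|_\sigma^2$. From \eqref{eq:min}, \eqref{eq:L} and the symmetry of $Q_\sigma$ we obtain
\begin{equation}\label{eq:V}
V=E_\sigma-\tfrac12\|c_\sigma-\xi\|_\sigma^2+o(1),\qquad\dth V=\|c_\sigma-\xi\|_\sigma^2+o(1).
\end{equation}
As $Q_\sigma$ is positive definite, $\dth V$ can be negative only where $\|c_\sigma-\xi\|=o(1)$. There $V$ lies in a union $Y$ of intervals of length $o(1)$ around the finitely many numbers $E_\tau$. Hence
\[\widetilde V=\int_0^V\mathbf 1_{\R\setminus Y}(r)\,{\rm d}r\]
is nondecreasing in $\theta$. Moreover, $\widetilde V=V+o(1)$, and this is bounded uniformly in $k$.

\smallskip\noindent{\em Step 7: We derive a contradiction.}
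Choose $\delta>0$ so small that distinct vectors $c_\tau$ are more than $2\delta$ apart, and that
\begin{equation}\label{eq:delta}
\langle c_\mu-c_\tau,Q_\tau(c_\tau-a)\rangle\leq-\delta\quad\text{whenever }c_\tau\neq c_\mu\text{ and }\|a-c_\mu\|\leq\delta.
\end{equation}
This is possible because the left-hand side equals $-\|c_\mu-c_\tau\|_\tau^2$ for $a=c_\mu$.

Call a block {\em bad} if, somewhere in it, $\xi$ has distance at least $\delta$ from all $c_\tau$. The function $\xi$ is Lipschitz in $\theta$, uniformly in $k$. So a bad block contains an interval of fixed $\theta$-length on which this distance is at least $\delta/2$. By \eqref{eq:V}, for large $k$, $\widetilde V$ increases by a fixed positive amount on every bad block. Thus the number of bad blocks is bounded.

For large $k$ we therefore find three consecutive blocks which are not bad. By continuity, there is $\mu\in\Sigma$ with $\|\xi-c_\mu\|\leq\delta$ on all three. Let $\Sigma_0=\{\tau\in\Sigma\,|\,c_\tau=c_\mu\}$. By Step~2, this is a proper subset of $\Sigma$. On the three blocks consider
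\[h=\frac1s\Big(\min_{\tau\in\Sigma_0}L_\tau-\min_{\tau\in\Sigma}L_\tau\Big).\]
Where $\sigma\in\Sigma_0$, we have $h=0$ and hence $\dth h=0$. Where $\sigma\notin\Sigma_0$, we have $h=(L_\tau-L_\sigma)/s$ for some $\tau\in\Sigma_0$. Then \eqref{eq:L} and \eqref{eq:delta} give $\dth h\leq-\delta+o(1)<0$.

So $h$ is monotone. It has zeros in the first and in the third block, since $\mu$ occurs in both. Consequently $h$ vanishes on the second block. But this block is a cycle, so $\dth h<0$ on a subset of positive measure. This contradiction completes the proof.
\end{proof}

We return to \eqref{eq:pH}. The variables $x_2,e_3,y$ need not be determined by the equations, as for the currents through two diodes in parallel. They may then be chosen as irregular as one likes, and the following notion takes this into account.

\begin{definition}
A solution of \eqref{eq:pH} on $[0,T]$ has {\em at most $N$ phases} if $[0,T]$ can be cut into at most $N$ intervals such that:
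\begin{itemize}
\item[\rm(a)] $x_1$ and $e_1$ are analytic on each closed subinterval;
\item[\rm(b)] there is a solution with the same $u$, $x_1$ and $x(0)$ which, on each open subinterval, is analytic and stays in one piece of $\Dc$.
\end{itemize}
\end{definition}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Dc$ be polyhedral and dissipative, and let $\Lc$ be admissible.
\begin{itemize}
\item[\rm(a)] Let $u$ be analytic on $[0,T]$ and let $r>0$. Then there is $N$ such that every solution of \eqref{eq:pH} with $\|x_1(t)\|\leq r$ on $[0,T]$ has at most $N$ phases. In particular, every solution has finitely many phases.
\item[\rm(b)] Assume in addition that the pieces of $\Dc$ are cones and that $\nabla H$ is positively homogeneous of degree one. Let matrices $A_u,C_u$ be given. Then there is $C>0$ such that, for every $T>0$ and every input $u(t)=C_u\exp(tA_u)\zeta_0$, every solution on $[0,T]$ has at most $C(1+T)$ phases.
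\end{itemize}
Both statements apply to all passive linear complementarity systems \eqref{eq:LCS}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:section}, we may replace the pieces of $\hD$ by smaller polyhedra on which $\hat b$ is an affine function of the other variables. This preserves dissipativity and does not change the solutions $x_1$ of \eqref{eq:red}. Write \eqref{eq:red} in standard form as in Section~\ref{sec:form}.

On an arc with mode $\sigma$, the functions $x_1$ and $e_1$ are analytic, and the piece $P_\sigma$ determines an analytic $\hat b$. Hence a solution with $N(z,[0,T])\leq N$ has at most $N$ phases. Now (a) follows from Theorem~\ref{thm:core} with
\[K=\{(x_1,\hat u(t),t)\,|\,\|x_1\|\leq r,\ t\in[0,T]\}.\]

In (b) we use $z=(x_1,\hat u,\zeta)$ and take for $K$ the unit ball. Multiplying a solution and its input by a positive number yields a solution with the same phases. On any interval of length at most one, we can thus scale $z$ into $K$ and apply Theorem~\ref{thm:core}. Adding up over such intervals proves (b). The last assertion follows from Example~\ref{ex:LCS}.
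\end{proof}

\begin{remark}
\begin{itemize}
\item[\rm(i)] Let $H$ be piecewise quadratic. On each arc, the solution then obeys a linear DAE with constant inhomogeneities, whose relations are dissipative and maximally nonnegative. In this sense, a piecewise linear port-Hamiltonian DAE is a switched system built from the DAEs of \cite{GHR21}.
\item[\rm(ii)] The proof is indirect and gives no explicit value of $N$ or $C$. State jumps, as caused by inconsistent initial values or discontinuous inputs, are not treated here.
\end{itemize}
\end{remark}

\section{Existence and uniqueness}\label{sec:wp}

As in the linear theory, maximality is what ensures the existence of solutions. For fixed $\hat u$, let
\[\hD_{\hat u}=\big\{(e,f)\ \big|\ ((e,\hat u),(f,\hat b))\in\hD\text{ for some }\hat b\big\}.\]
We use standard facts on maximal monotone relations from \cite[Chap.~12]{RW98}. The next lemma is known, see \cite{Rob99}, and we include a short proof.

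\begin{lemma}\label{lem:max}
If $\hD$ is polyhedral and maximally dissipative, then $\dom\hD$ is a polyhedron, and $\hD_{\hat u}$ is maximally dissipative whenever it is nonempty.
\end{lemma}
\begin{proof}
The domain of a polyhedral maximal monotone relation is polyhedral, hence closed, and its closure is convex. So it is a polyhedron. This applies to $-\hD$ and also to
\[\Sc=\big\{\big((e-f,\hat u),(e,-\hat b)\big)\ \big|\ ((e,\hat u),(f,\hat b))\in\hD\big\},\]
which is a partial inverse of the maximal monotone relation $\diag(I,0)-\hD$.

By dissipativity, $e$ is determined by $(e-f,\hat u)$. By maximality, every normal vector of $\dom\Sc$ may be added to the values of $\Sc$ at the respective point. Hence all normal vectors have vanishing first component, and the inequalities describing $\dom\Sc$ involve $\hat u$ only. Thus $I-\hD_{\hat u}$ is surjective if it is nonempty, and Minty's theorem applies.
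\end{proof}

For quadratic $H$ and $n_2=n_3=0$, results of the following type are known, see \cite{CS16} and the survey \cite{BT20}. The existence proof below is a standard time discretization. The new assertion is uniqueness for piecewise quadratic $H$. The idea of deriving uniqueness from one-sided analyticity appears, for mechanical systems, in \cite{Bal00}.

\begin{theorem}\label{thm:wp}
Let $\Dc$ be polyhedral and dissipative, let $\Lc$ be admissible, and let $u$ be analytic on $[0,T]$.
\begin{itemize}
\item[\rm(a)] Two solutions of \eqref{eq:pH} with the same $x_1(0)$ have the same $x_1$.
\item[\rm(b)] Let $\Dc$ be maximally dissipative and $\kappa^{-1}I\leq\nabla^2H_a\leq\kappa I$ for some $\kappa>0$. Then a solution with $x(0)=(x_1^0,x_2^0,0)$ exists if, and only if,
\[\nabla H(x_1^0)\in\dom\hD_{\hat u(0)}\quad\text{and}\quad\hD_{\hat u(t)}\neq\emptyset\ \text{ for all }t\in[0,T].\]
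The number of phases is bounded on bounded sets of such $x_1^0$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $\Delta x$ and $\Delta e$ be the differences of the two functions $x_1$ and $e_1$, respectively. Dissipativity of $\hD$ gives $\langle\Delta e,\Delta\dot x\rangle\leq0$ almost everywhere. Let $[0,t_*]$ be the largest initial interval on which $\Delta x=0$, and suppose that $t_*<T$.

By Theorem~\ref{thm:main}, $\Delta x$ and $\Delta e$ are analytic on some interval $[t_*,t_*+\varepsilon]$. As $\nabla H$ is locally Lipschitz, we have
\[\Delta x=(t-t_*)^j\big(a+O(t-t_*)\big),\qquad\Delta e=(t-t_*)^j\big(a'+O(t-t_*)\big)\]
with $j\geq1$ and $a\neq0$. Since $\nabla H$ is strongly monotone on bounded sets, $\langle a,a'\rangle>0$. So the leading term $j\langle a,a'\rangle(t-t_*)^{2j-1}$ of $\langle\Delta e,\Delta\dot x\rangle$ is positive, which is a contradiction.

(b) The conditions are necessary because $\dom\hD$ is closed. For the converse, note that $\nabla H$ and its inverse are Lipschitz and strongly monotone. Let $h\leq1$ be such that $T/h$ is an integer, and put $\hat u^j=\hat u(jh)$. Starting from $x^0=x_1^0$, define $x^{j+1}$ by
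\[\big(\nabla H(x^{j+1}),(x^{j+1}-x^j)/h\big)\in\hD_{\hat u^{j+1}}.\]
This is possible because, by Lemma~\ref{lem:max}, the relation $(\nabla H)^{-1}-h\hD_{\hat u^{j+1}}$ is maximal and strongly monotone, and hence surjective.

Let $C$ denote constants independent of $h$, $j$ and $x^0$. Hoffman's bound for the polyhedron $\dom\hD$ gives $\tilde x$ with $\nabla H(\tilde x)\in\dom\hD_{\hat u^{j+1}}$ and $\|\tilde x-x^j\|\leq Ch$. Applied to the pieces of $\hD$, it further gives $\tilde f$ with $(\nabla H(\tilde x),\tilde f)\in\hD_{\hat u^{j+1}}$ and $\|\tilde f\|\leq C(1+\|x^j\|)$. By dissipativity,
\[\big\langle\nabla H(x^{j+1})-\nabla H(\tilde x),\,x^{j+1}-x^j-h\tilde f\big\rangle\leq0.\]
Hence $\|x^{j+1}-\tilde x\|\leq C\|x^j-\tilde x+h\tilde f\|$, and so
\[\|x^{j+1}-x^j\|\leq Ch(1+\|x^j\|).\]
By the discrete Gronwall inequality, the piecewise linear interpolants $x_h$ and their derivatives are bounded by $C(1+\|x^0\|)$. Along a subsequence, $x_h\to x_1$ uniformly and $\dot x_h\to\dot x_1$ weakly in $L^2$.

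The projection of $\hD$ which omits $\hat b$ is closed. So for almost every $t$, all accumulation points of $\dot x_h(t)$ lie in the set $\{f\,|\,(\nabla H(x_1(t)),f)\in\hD_{\hat u(t)}\}$. This set is closed and convex, and by Mazur's lemma it contains $\dot x_1(t)$ for almost every $t$. Thus $x_1$ solves \eqref{eq:red}. Lemma~\ref{lem:section} provides a bounded measurable $\hat b$, and hence a solution of \eqref{eq:pH}. The last claim follows from the bound on $x_1$, part (a) and Theorem~\ref{thm:main}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:dir}]
As before, we omit the index $k$ and write $o(1)$ for terms which tend to zero uniformly.

\smallskip\noindent{\em Step 1: We derive a linear system.}
Let $\Phi_j=\partial_X^j\Phi$. The ring of germs of analytic functions at $z_*$ is Noetherian. Hence there is $d\geq1$ such that the components of $\Phi_d$ lie in the ideal generated by those of $\Phi_0,\ldots,\Phi_{d-1}$. For large $k$, the functions $y_j=\Phi_j(z)$ therefore satisfy
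\[\dot y_j=y_{j+1}+O(\|y_0\|)\quad(j<d-1),\qquad\dot y_{d-1}=O(\|y_0\|+\cdots+\|y_{d-1}\|),\]
with constants independent of $k$. For $y=(y_0,\ldots,y_{d-1})$, this can be written as
\[\dot y=(Z+B(t))y.\]
Here $Z$ has identity blocks on the first block superdiagonal and zeros elsewhere. The matrix $B$ is measurable, block lower triangular and uniformly bounded.

\smallskip\noindent{\em Step 2: We remove the lower triangular part.}
This is a block version of P\'olya's factorization \cite{Pol22}. Let $\Psi$ be the fundamental matrix which equals the identity at the left endpoint $t_0$ of the interval. As the length of the interval tends to zero, $\Psi=I+o(1)$. So $\Psi=LU$, where $L$ is block lower triangular and $U$ is block upper triangular with identity blocks on the diagonal. Both factors are absolutely continuous and of the form $I+o(1)$. We have
\[\dot UU^{-1}=L^{-1}(Z+B)L-L^{-1}\dot L.\]
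The left-hand side is strictly block upper triangular. Above the diagonal, the only nonzero blocks of the right-hand side are $L_{jj}^{-1}L_{j+1,j+1}$ in the positions $(j,j+1)$. Hence $\zeta=L^{-1}y=Uy(t_0)$ fulfills
\[\dot\zeta_j=(I+o(1))\zeta_{j+1}\quad(0\leq j<d),\qquad\zeta_d\coloneqq0.\]
Since $y_0=(I+o(1))\zeta_0$, it suffices to make $\zeta_0$ directed.

\smallskip\noindent{\em Step 3: We argue by downward induction.}
The sequence $\zeta_d$ is directed. Assume that $\zeta_{j+1}$ is directed. If it vanishes, then $\zeta_j$ is constant on each interval and is directed along a subsequence.

Otherwise $\dot\zeta_j=\|\zeta_{j+1}\|(a+o(1))$ with a unit vector $a$. Let $t_*$ minimize $\|\zeta_j\|$ on the current interval, and define the strictly increasing function $r(t)=\int_{t_*}^t\|\zeta_{j+1}\|$. Then
\[\zeta_j(t)=\zeta_j(t_*)+r(t)(a+o(1)).\]
By the choice of $t_*$, this implies $|r(t)|\leq3\|\zeta_j(t)\|$ for large $k$. So for $t\neq t_*$ we have $\zeta_j(t)\neq0$, and the direction of $\zeta_j(t)$ differs by $o(1)$ from that of $\zeta_j(t_*)+r(t)a$.

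On either side of $t_*$, the latter direction moves monotonically along a great circle, through an angle of at most $\pi$. Choose $m_k\to\infty$ with $N(z_k,I_k)/m_k\to\infty$. Cut each side into at most $m_k$ intervals on which this angle is at most $\pi/m_k$, and keep an interval with the largest value of $N$. By Lemma~\ref{lem:N}\,(a), we may shrink it so that it does not contain $t_*$. Along a subsequence of this refinement, $\zeta_j$ is directed.
\end{proof}

\end{document}
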